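\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amsthm, amssymb, amsmath}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[text={5.6in, 8.3in},centering]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{thmx}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\tL}{\widetilde{\mathcal{L}}}
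\newcommand{\bOne}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\title[Hyperbolic minimizers and uniform contraction]{Hyperbolic minimizers and uniform contraction for viscous Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khanin, Zhang and Zhang proved that the contraction exponent $\lambda(\nu)$ of the kicked Hamilton-Jacobi equation on the torus stays away from zero as the viscosity $\nu$ vanishes, provided that every kick is the same potential with a unique non-degenerate minimum. The only global minimizer is then a hyperbolic fixed point.

We allow any time-periodic forcing, kicked or continuous, whose global minimizers form a locally maximal hyperbolic set $\Lambda$, possibly of positive entropy. Contraction with a rate and a constant independent of $\nu\ge0$ and of the data holds if and only if $\Lambda$ is topologically mixing. The exponent alone stays away from zero if and only if minus one half of the logarithm of the unstable Jacobian has a unique equilibrium state, which is mixing. For a fixed point we obtain the optimal rate. Finally, we show that without an assumption on $\Lambda$, exponential contraction at $\nu=0$ does not imply a uniform lower bound for $\lambda(\nu)$.
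\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of the equation
\begin{equation}\label{eq:HJ}
\varphi_t+b\cdot\nabla\varphi+\frac12|\nabla\varphi|^2=\nu\Delta\varphi+F(x,t),\qquad x\in\T^d=\R^d/\Z^d,
\end{equation}
where $\nu\ge0$, the vector $b\in\R^d$ is the mean of the Burgers velocity $b+\nabla\varphi$, and $F$ has period $1$ in time. Let $S_\nu$ be the solution operator from time $0$ to time $1$, in the viscosity sense if $\nu=0$. With $\osc f=\max f-\min f$, set
\[
D_\nu(n)=\sup_{\varphi,\varphi'\in C(\T^d)}\osc\,(S_\nu^n\varphi-S_\nu^n\varphi'),\qquad
\lambda(\nu)=-\limsup_{n\to\infty}\frac1n\log D_\nu(n).
\]
For every $\nu$ there is a function $\psi^\nu$ fixed by $S_\nu$ up to an additive constant. If $\|\cdot\|_*=\frac12\osc$ is the supremum norm modulo constants, then $\|S_\nu^n\varphi-\psi^\nu\|_*\le D_\nu(n)$ for all $\varphi$.

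By a theorem of Sinai (\cite{Sinai}), $\lambda(\nu)>0$ for $\nu>0$, but the bound deteriorates as $\nu\to0$. For $\nu=0$, exponential convergence is known when the Aubry set consists of finitely many hyperbolic equilibria, or of finitely many hyperbolic periodic points of the time-one map (\cite{IS}, \cite{SM}). It is also known for random forcing (\cite{EKMS}, \cite{IKZ}).

The two regimes were connected by Khanin, Zhang and Zhang (\cite[Theorem 1]{KZZ}). They take $b=0$ and $F(x,t)=F(x)\sum_j\delta(t-j)$, where $F\in C^3$ has a unique and non-degenerate minimum. They prove $\|S_\nu^n\varphi-\psi^\nu\|_*\le Be^{-\lambda n}$ for small $\nu$, with some $\lambda>0$ independent of $\nu$. The constant supplied by their proof is $B=\exp((C+\|\varphi\|_*)/\nu)$, see \cite[Theorem 4.1]{KZZ}. They expect the result to extend to continuous time. Their motivation is the principle that exponential convergence at $\nu=0$ should produce a uniform bound for $\lambda(\nu)$.

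We prove this principle, in a stronger form and with its converse, whenever the global minimizers form a locally maximal hyperbolic set. We also show that it is false in general.

\subsection*{Statement of the main results}

\begin{assumption}\label{as:F}
The forcing is of one of the following two types.
\begin{itemize}
\item Kicked: $F(x,t)=\sum_{j\in\Z}F_j(x)\delta(t-j/q)$, where $q\ge1$ and $F_{j+q}=F_j\in C^3(\T^d)$. The operator $S_\nu$ includes the kick at time $0$ but not the one at time $1$.
\item Continuous: $t\mapsto F(\cdot,t)$ is a continuous $1$-periodic map into $C^3(\T^d)$.
\end{itemize}
\end{assumption}

A curve $\gamma:\R\to\T^d$ is a \emph{global minimizer} if, for all integers $m<n$, it minimizes the action
\[
\int_{[m,n)}\Bigl(\frac12|\dot\gamma-b|^2+F(\gamma,t)\Bigr)dt
\]
among the curves in $\T^d$ with the same endpoints. Let $\Phi$ be the time-one map of $\ddot x=\nabla F(x,t)$ on $\T^d\times\R^d$. The initial conditions $(\gamma(0),\dot\gamma(0-))$ of the global minimizers form a non-empty compact $\Phi$-invariant set $\Lambda$.

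\begin{assumption}\label{as:hyp}
$\Lambda$ is a hyperbolic set of $\Phi$. It is locally maximal, that is, it contains every orbit which stays sufficiently close to it.
\end{assumption}

\begin{thmx}\label{thm:main}
Under Assumptions \ref{as:F} and \ref{as:hyp}, the following are equivalent.
\begin{enumerate}[(i)]
\item $\Phi|_\Lambda$ is topologically mixing.
\item $D_0(n)\to0$ as $n\to\infty$.
\item There exist $C,\lambda>0$ such that $D_\nu(n)\le Ce^{-\lambda n}$ for all $\nu\ge0$ and $n\ge1$.
\end{enumerate}
\end{thmx}

In \cite{KZZ} the set $\Lambda$ is one point. Here it can be a horseshoe, see Proposition \ref{prop:horseshoe}. If only the exponent is required to be uniform, the criterion is different.

\begin{thmx}\label{thm:pressure}
Let Assumptions \ref{as:F} and \ref{as:hyp} hold. If the potential $-\frac12\log|\det D\Phi|_{E^u}|$ has a unique equilibrium state on $\Lambda$, and this state is mixing, then $\inf_{\nu>0}\lambda(\nu)>0$. Otherwise $\lambda(\nu)\le C/|\log\nu|$ for small $\nu>0$.
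\end{thmx}

For a fixed point we identify the best rate.

\begin{thmx}\label{thm:sharp}
Let Assumption \ref{as:F} hold, and let $\Lambda$ be a hyperbolic fixed point with smallest positive Lyapunov exponent $\chi$. Then $\lambda(\nu)\to\chi$ as $\nu\to0+$. Moreover, for each $\lambda<\chi$ there exist $C,\nu_0>0$ such that
\[
D_\nu(n)\le Ce^{-\lambda n}\qquad\text{for all }0\le\nu\le\nu_0,\ n\ge1.
\]
\end{thmx}

In the model of \cite{KZZ} this gives a complete answer.

\begin{corollary}\label{cor:KZZ}
Let $b=0$, and let all kicks be equal to an arbitrary $F\in C^3(\T^d)$, with $q=1$. If $F$ has a unique minimum point and it is non-degenerate, then Theorem \ref{thm:main}(iii) and Theorem \ref{thm:sharp} hold, with $2\cosh\chi-2$ equal to the smallest eigenvalue of $D^2F$ at that point. Otherwise $\lim_{\nu\to0}D_\nu(n)=D_0(n)\ge cn^{-5}$ for some $c>0$.
\end{corollary}

The implication from (ii) to (iii) fails without Assumption \ref{as:hyp}, even if $D_0(n)$ decays exponentially.

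\begin{thmx}\label{thm:counter}
Let $d=1$, $F(x,t)=\frac12\sin^2\pi x$ and $b=2/\pi$. Then $D_0(n)\le Ce^{-\pi n/3}$, but $\lambda(\nu)\le C|\log\nu|^{-2}$ for small $\nu>0$.
\end{thmx}

\subsection*{Discussion of the results and the method}

Put $\beta=1/(2\nu)$. From \cite{KZZ} we take the idea of conjugating the Hopf-Cole operator by a function from weak KAM theory, applying Laplace's method on a time interval that grows with $\beta$, and iterating. When $\Lambda$ has positive entropy, the partition function has exponentially many competing minima, and there is no single orbit to which a Lyapunov function could drive the paths. We proceed as follows.
\begin{enumerate}
\item[Step 1.] The relevant paths are sorted into disjoint tubes around orbits of $\Lambda$. In each tube the action is uniformly convex, and Laplace's method applies.
\item[Step 2.] Away from the two ends, the weight of a tube is the Gibbs weight of a H\"older potential that does not depend on $\nu$. By the Ruelle-Perron-Frobenius theorem, at a time of order $\log\beta$ the partition function factorizes in its two endpoints, with relative error $\beta^{-1/6}$.
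\item[Step 3.] By Birkhoff's theorem these errors multiply. Gaining a power of $\beta$ in a time of order $\log\beta$ is a uniform exponential rate.
\item[Step 4.] For a shorter time $n$, we compare $\nu$ with the larger viscosity for which $n$ is the time in Step 2. This makes the constant uniform and covers $\nu=0$.
\end{enumerate}

Several ingredients are due to others. The potential in Theorem \ref{thm:pressure} appears in Anantharaman's work (\cite{An}) on zero-temperature limits of Gibbs measures. The link between hyperbolicity and convexity of the action is from \cite{AMB}. Birkhoff's theorem was applied to such equations at fixed viscosity in \cite{Ro}. A related phenomenon is the stability of the spectral gap of an Anosov map under small noise (\cite{GL}). In the self-adjoint situation of Corollary \ref{cor:KZZ}, the limit $\lambda(\nu)\to\chi$ is an instance of the classical harmonic approximation (\cite{Si83}, \cite{HR}), and the new point there is the bound on $D_\nu(n)$.

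We do not determine $\lim\lambda(\nu)$ in general when $\Lambda$ has positive entropy. The example in Theorem \ref{thm:counter} is in continuous time, and we do not give a kicked one.

\subsection*{Plan of the paper}
\begin{itemize}
\item Sections \ref{sec:var} and \ref{sec:hyp} describe the action near $\Lambda$.
\item Section \ref{sec:kernel} treats the viscous kernel and states the two main estimates, Propositions \ref{prop:factor} and \ref{prop:trace}.
\item Sections \ref{sec:all}, \ref{sec:pressure} and \ref{sec:sharp} prove Theorems \ref{thm:main}, \ref{thm:pressure} and \ref{thm:sharp} assuming these estimates.
\item Section \ref{sec:examples} contains Theorem \ref{thm:counter} and the horseshoe.
\item Section \ref{sec:sum} proves the two propositions.
\end{itemize}

\section{The variational analysis and the global minimizers}\label{sec:var}

This section uses only Assumption \ref{as:F}. Throughout the paper, $|x-y|$ is the distance on $\T^d$ or $\R^d$. The constants $c,C>0$ may change from line to line, and never depend on $\nu$ or $n$.

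Let $A_n(y,x)$ be the least action of a curve in $\T^d$ from $y$ at time $0$ to $x$ at time $n$, and let $A=A_1$. These functions are uniformly Lipschitz, and $S_0^n\varphi(x)=\min_y\{\varphi(y)+A_n(y,x)\}$. A \emph{path} is a sequence $X=(x_0,\dots,x_n)$ in $\T^d$. Its action is $\cA(X)=\sum_jA(x_j,x_{j+1})$, and its \emph{excess} is $\cA(X)-A_n(x_0,x_n)\ge0$. The excess of a subpath is at most that of the path.

For a function $f$ on a product of two sets, let
\[
[f]=\sup_{y,y',x,x'}\{f(y,x)+f(y',x')-f(y,x')-f(y',x)\}.
\]
We write $[f]_U$ if $f$ is restricted to $U\times U$. This seminorm vanishes on sums $f_1(y)+f_2(x)$, and is at most $4\sup|f|$. We have
\begin{equation}\label{eq:D0}
D_0(n)=[A_n].
\end{equation}
Indeed, the formula for $S_0^n$ gives one inequality, and steep cones as initial data give the other.

Divide the period into $q$ steps of length $\tau=1/q$. In the continuous case, $q$ is a large fixed integer. Let $h_j(y,x)$ be the least action on $[j\tau,(j+1)\tau)$ of a curve in $\R^d$ from $y$ to $x$. In the kicked case
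\[
h_j(y,x)=\frac1{2\tau}|x-y-\tau b|^2+F_j(y).
\]
In the continuous case the action on such a short interval is strictly convex, so the minimizing curve is unique. In both cases $h_j$ is $C^3$, it differs from $\frac1{2\tau}|x-y-\tau b|^2$ by a bounded function, and $\partial_{12}h_j$ is bounded with bounded inverse. The number $A(y,x)$ is the minimum of $\sum_{j<q}h_j(z_j,z_{j+1})$ over the \emph{chains} $z_0,\dots,z_q\in\R^d$ that join a fixed lift of $y$ to any lift of $x$.

For a global minimizer $\gamma$, write $\xi_j=\gamma(j)$.

\begin{lemma}\label{lem:smooth}
On a neighborhood $\cV$ of the set of all pairs $(\xi_0,\xi_1)$, the minimizing chain is unique, its Hessian $\mathsf H$ in $z_1,\dots,z_{q-1}$ is positive definite, $A$ is $C^3$, and
\begin{equation}\label{eq:vanvleck}
|\det\partial_{12}A|=(\det\mathsf H)^{-1}\prod_{j<q}|\det\partial_{12}h_j|\ne0.
\end{equation}
\end{lemma}

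\begin{proof}
Suppose there were a second minimizing arc from $\xi_0$ to $\xi_1$. Inserting it into $\gamma$ gives another global minimizer with the same past. This is impossible, since both solve $\ddot x=\nabla F$.

Extend a null vector of $\mathsf H$ by zero. It annihilates the second variation on a longer interval, which is non-negative, so it solves the Jacobi equation there. It vanishes at two consecutive indices, and so it is zero.

Compactness and the implicit function theorem extend both properties to a neighborhood, and give the smoothness. Eliminating $z$ from $h(y,z)+h'(z,x)$ produces the mixed derivative $-\partial_{12}h\,(\partial_{22}h+\partial_{11}h')^{-1}\partial_{12}h'$. Doing so for $z_1,\dots,z_{q-1}$ in turn gives \eqref{eq:vanvleck}.
\end{proof}

Thus a global minimizer is determined by $(\xi_0,\xi_1)$. We identify $\Lambda$ with the set of sequences $\xi=(\xi_j)_{j\in\Z}$ all of whose finite pieces have zero excess. Then $\Phi$ is the shift, and we write $\pi\xi=\xi_0$. The pairs in $\cV$ are coordinates on the phase space near $\Lambda$. In these coordinates, orbit segments of $\Phi$ are the \emph{stationary paths}, that is, the critical points of $\cA$ with fixed endpoints.

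\begin{lemma}\label{lem:localize}
For each $\epsilon>0$ there exist $N$ and $\delta>0$ such that every path with excess at most $\delta$ satisfies $\operatorname{dist}(x_j,\pi\Lambda)<\epsilon$ for $N\le j\le n-N$.
\end{lemma}

\begin{proof}
Otherwise take counterexamples with $N\to\infty$ and $\delta\to0$, and shift the offending index to $0$. A limit point is a global minimizer with $\xi_0\notin\pi\Lambda$, which is absurd.
\end{proof}

A \emph{normalization} of $A$ is a non-negative function $A'(y,x)=A(y,x)+w(y)-w(x)-\alpha$, with $w$ Lipschitz and $\alpha\in\R$. We set $A_n'(y,x)=A_n(y,x)+w(y)-w(x)-n\alpha$, so that $[A_n']=[A_n]$. A sequence along which $A'$ vanishes belongs to $\Lambda$. The following is a partial converse.

\begin{lemma}\label{lem:zero}
Let $Y\ne\emptyset$ be closed. Suppose that the zeros of a normalization $A'$ lie in $Y\times Y$, and that $A_n'\to0$ uniformly on $Y\times Y$. Then $A'$ vanishes along every $\xi\in\Lambda$.
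\end{lemma}

\begin{proof}
The functions $A'_n$ are uniformly Lipschitz, and so they are uniformly bounded. Hence $\sum_jA'(\xi_j,\xi_{j+1})=\lim A'_{2n}(\xi_{-n},\xi_n)$ is finite. It follows that $\xi_{\pm n}$ approach $Y$, and so the limit is zero.
\end{proof}

\section{Hyperbolicity and the normalized action}\label{sec:hyp}

From now on Assumption \ref{as:hyp} is in force, except in Corollary \ref{cor:KZZ} and Section \ref{sec:examples}. For a sequence $X$ whose consecutive pairs lie in $\cV$, let $H(X)$ be the Hessian of the action. It is symmetric and block tridiagonal, with
\[
H_{jj}=\partial_{22}A(x_{j-1},x_j)+\partial_{11}A(x_j,x_{j+1}),\qquad H_{j,j+1}=\partial_{12}A(x_j,x_{j+1}).
\]
Let $H_I(X)$ be its restriction to a finite or infinite interval $I\subset\Z$. We say that $X$ is \emph{within $r$ of $\xi$} if $|x_j-\xi_j|\le r$ for all indices of $X$.

\begin{lemma}\label{lem:tube}
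There exist $C_0\ge1$ and $\theta\in(0,1)$ such that the following hold for all small $r_0>0$, for $r=r_0/(24C_0)$, and for all $\xi\in\Lambda$.
\begin{enumerate}[(1)]
\item If $X$ is within $r_0$ of $\xi$, then $C_0^{-1}\le H_I(X)\le C_0$ and $\|(H_I(X)^{-1})_{ij}\|\le C_0\theta^{|i-j|}$.
\item Two stationary paths on $[m,n]$ that are within $r_0$ of $\xi$ satisfy
\[
|x_j-x_j'|\le C_0\bigl(\theta^{j-m}|x_m-x_m'|+\theta^{n-j}|x_n-x_n'|\bigr).
\]
In particular, no other element of $\Lambda$ is within $r_0$ of $\xi$.
\item If $|y-\xi_0|,|x-\xi_n|\le3r$, there is a stationary path from $y$ to $x$ within $r_0/4$ of $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We argue as in \cite{AMB}. Minimality gives $H(\xi)\ge0$ on $\ell^2(\Z)$. The equation $H(\xi)v=f$ is the inhomogeneous linearized equation of $\Phi$. By hyperbolicity it has a Green function that decays exponentially, uniformly in $\xi$. So $H(\xi)$ has a uniformly bounded inverse, and $H(\xi)\ge c$. By uniform continuity of $D^2A$, we get $c/2\le H_I(X)\le C$ for small $r_0$. In the series $H_I^{-1}=C^{-1}\sum_k(1-H_I/C)^k$, the terms with $k<|i-j|$ have zero $(i,j)$ block. This gives the decay.

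(2) The difference $v=X-X'$ solves $\bar H_{[m+1,n-1]}v=f$, where $\bar H=\int_0^1H(X'+tv)\,dt$. The vector $f$ consists of a term $O(|v_m|)$ at $m+1$ and a term $O(|v_n|)$ at $n-1$. The proof of (1) applies to $\bar H$.

(3) Move the endpoints linearly from $(\xi_0,\xi_n)$ to $(y,x)$. By (1) and the implicit function theorem, the stationary path can be continued while its distance from $\xi$ is less than $r_0$. By (2) this distance never exceeds $6C_0r=r_0/4$.
\end{proof}

We recall two facts about locally maximal hyperbolic sets (\cite[Chapter 18]{KH}). First, sufficiently accurate pseudo-orbits in such a set are shadowed by orbits in the set. Second, the closure $\Omega$ of the periodic points of $\Lambda$ is the non-wandering set of $\Phi|_\Lambda$, and is a disjoint union of compact locally maximal sets $\Omega_1,\dots,\Omega_s$. These are permuted by $\Phi$, and a power of $\Phi$ that fixes $\Omega_i$ is topologically mixing on it.

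The next statement provides a strict subsolution, in the spirit of \cite{FS} and \cite{Za}.

\begin{proposition}\label{prop:normal}
There is a normalization $\tA$ with the following properties.
\begin{enumerate}[(1)]
\item $\tA(y,x)=0$ if and only if $(y,x)=(\xi_0,\xi_1)$ for some $\xi\in\Omega$.
\item For each $r'\in(0,r]$ there exists $\delta>0$ such that every bi-infinite sequence with $\sup_j\tA(x_j,x_{j+1})\le\delta$ is within $r'$ of a unique $\xi\in\Omega$. If the sequence is $n$-periodic, so is $\xi$.
\end{enumerate}
Moreover, $\pi$ is injective on $\Omega$.
\end{proposition}

\begin{proof}
The function $w=\psi^0$ gives a normalization $A'$ with $\min_yA'_n(y,x)=0$. Hence the $A'_n$ are uniformly bounded. By compactness, if $\sup_jA'(x_j,x_{j+1})$ is small, then every shift of the sequence $(x_j)$ is close, in the product topology, to a sequence along which $A'$ vanishes. These sequences form a pseudo-orbit in $\Lambda$. So $(x_j)$ is shadowed by an element of $\Lambda$. This element is unique by Lemma \ref{lem:tube}(2), and therefore periodic if $(x_j)$ is.

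Let $C_1>0$ be a Lipschitz constant of $A'$, and put
\[
u_z(x)=\min\Bigl\{C_1|x-z|,\ \inf_{n\ge1}A'_n(z,x)\Bigr\}.
\]
This is Lipschitz in $(z,x)$. It satisfies $u_z\ge0$, $u_z(z)=0$ and $u_z(x)\le u_z(y)+A'(y,x)$. Hence
\[
\tA(y,x)=\int_{\T^d}\bigl(A'(y,x)+u_z(y)-u_z(x)\bigr)\,dz
\]
is a normalization. The $\tA_n$ are uniformly bounded, so $\tA$ vanishes along periodic global minimizers, and thus along $\Omega$.

Conversely, let $\tA(y,x)=0$. The integrand then vanishes at $z=x$, which means $A'(y,x)=u_x(y)=0$. So $(y,x)$ is a step of periodic sequences along which $A'$ is arbitrarily small. Shadowing them and passing to the limit proves (1).

The sequences along which $\tA$ vanishes are now exactly the elements of $\Omega$. Repeating the first paragraph with $\tA$ and $\Omega$ gives (2). Finally, let $\xi,\xi'\in\Omega$ and $\xi_0=\xi_0'$. The past of $\xi$ followed by the future of $\xi'$ is a global minimizer, and so it equals both.
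\end{proof}

Let $U_i$ be the open $\epsilon$-neighborhood of $\pi\Omega_i$. These sets are disjoint for small $\epsilon$. By (1), a step on which $\tA$ is small enough goes from some $U_i$ to the $U_j$ with $\Omega_j=\Phi\Omega_i$. So there is $c=c(\epsilon)>0$ such that for all $n\ge1$,
\begin{equation}\label{eq:offdiag}
\tA_n(y,x)\ge c\quad\text{unless $y\in U_i$ and $x\in U_j$ for some $i,j$ with $\Omega_j=\Phi^n\Omega_i$.}
\end{equation}

\section{The viscous kernel after the Hopf-Cole transformation}\label{sec:kernel}

Recall that $\beta=1/(2\nu)$. The function $u=e^{-\beta\varphi}$ solves $u_t+b\cdot\nabla u=\nu\Delta u-\beta Fu$, where a kick acts as multiplication by $e^{-\beta F_j}$. Let $\cL_\nu$ be the time-one operator, and write $\cL_\nu^nu(x)=\int_{\T^d}Z_n(y,x)u(y)\,dy$. The partition function $Z_n$ is positive and continuous. It is the integral of $\prod_jZ_1(x_j,x_{j+1})$ over the paths from $y$ to $x$. As in \eqref{eq:D0},
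\begin{equation}\label{eq:Dnu}
D_\nu(n)=\beta^{-1}[\log Z_n].
\end{equation}
In this section $\beta$ is large. We need Laplace's method in slowly growing dimension.

\begin{lemma}\label{lem:laplace}
Let $N\le\log^3\beta$, and let $T\subset\R^N$ be convex. Suppose that $G\in C^3(T)$ satisfies $c\le D^2G\le C$ and $|D^3G(v,v,v)|\le C|v|^3$, and has a critical point $\gamma$ at distance at least $c$ from $\partial T$. Let $\log g$ be $CN$-Lipschitz. Then
\[
\Bigl(\frac\beta{2\pi}\Bigr)^{N/2}\int_Tg\,e^{-\beta G}=\frac{g(\gamma)e^{-\beta G(\gamma)}}{\sqrt{\det D^2G(\gamma)}}\bigl(1+O(\beta^{-1/5})\bigr),
\]
where the error depends only on $c$ and $C$.
\end{lemma}

\begin{proof}
Assume that $\gamma=0$, $G(0)=0$ and $g(0)=1$. For $|v|\le\beta^{-2/5}$, the integrand equals $\exp(-\frac\beta2D^2G(0)v\cdot v)$ up to a factor $1+O(\beta^{-1/5})$. For $|v|>\beta^{-2/5}$, both functions are at most $e^{-c\beta|v|^2/4}$. The normalized integrals over this region are therefore at most $(C')^Ne^{-c\beta^{1/5}/8}$. The main term is at least $C^{-N/2}$.
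\end{proof}

\begin{lemma}\label{lem:kernel}
We have $\beta^{-C}\le Z_1e^{\beta A}\le\beta^C$ everywhere. After shrinking $\cV$, we have on $\cV$
\[
Z_1=\Bigl(\frac\beta{2\pi}\Bigr)^{d/2}a\,e^{-\beta A}\bigl(1+O(\beta^{-1/5})\bigr),\qquad a=|\det\partial_{12}A|^{1/2}.
\]
\end{lemma}

\begin{proof}
We claim that the kernel on $\R^d$ of the $j$-th short step is
\begin{equation}\label{eq:short}
\Bigl(\frac\beta{2\pi}\Bigr)^{d/2}|\det\partial_{12}h_j|^{1/2}e^{-\beta h_j}\bigl(1+O(\beta^{-1/2})\bigr).
\end{equation}
For kicks this is exact. In the continuous case, let $\gamma$ be the minimizing curve and $W$ a standard Brownian bridge on the same interval. The Feynman-Kac and Cameron-Martin formulas, together with $\ddot\gamma=\nabla F$, express the kernel as $(\beta/2\pi\tau)^{d/2}e^{-\beta h_j}\,\mathbb Ee^{-R}$, where
\[
R=\beta\int\bigl(F(\gamma+\beta^{-1/2}W,t)-F(\gamma,t)-\beta^{-1/2}\nabla F(\gamma,t)\cdot W\bigr)dt.
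\]
Let $Q=\frac12\int D^2F(\gamma,t)W\cdot W\,dt$. Then $|R|,|Q|\le C\int|W|^2$ and $|R-Q|\le C\beta^{-1/2}\int|W|^3$. For small $\tau$ it follows that $\mathbb Ee^{-R}=(1+O(\beta^{-1/2}))\,\mathbb Ee^{-Q}$. The Gelfand-Yaglom formula (\cite{GY}) states that $\mathbb Ee^{-Q}=|\det(\tau\partial_{12}h_j)|^{1/2}$, and the claim follows.

The kernel $Z_1$ is the integral of the product of the kernels \eqref{eq:short} over all chains. For the upper bound, use $e^{-\beta\sum h_j}\le e^{-(\beta-1)A}e^{-\sum h_j}$. For the lower bound, integrate over the $\beta^{-1}$-neighborhood of a minimizing chain. On $\cV$, the chains outside a small fixed neighborhood of the minimizing one have action at least $A+c$, so their share is exponentially small. Lemma \ref{lem:laplace} and \eqref{eq:vanvleck} evaluate the rest.
\end{proof}

Integrating over all paths, or only over those within $\beta^{-1}$ of a minimizing one, gives $\beta^{-Cn}\le Z_ne^{\beta A_n}\le\beta^{Cn}$. This has two consequences, neither of which uses Assumption \ref{as:hyp}. First,
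\begin{equation}\label{eq:compare}
|D_\nu(n)-D_0(n)|\le Cn\beta^{-1}\log\beta.
\end{equation}
Second, for every $\delta>0$,
\begin{equation}\label{eq:share}
\text{the paths with excess above $\delta$ carry a share at most $\beta^{Cn}e^{-\beta\delta}$ of $Z_n(y,x)$.}
\end{equation}

Let $\tZ_n=Z_ne^{-\beta(\tA_n-A_n)}$. This is the kernel of $\tL_\nu^n$, where $\tL_\nu$ is conjugate to a multiple of $\cL_\nu$. Also $[\log\tZ_n]_U=[\log Z_n]_U$ for every $U$.

For $\xi,y,x$ as in Lemma \ref{lem:tube}(3), the \emph{tube} $T(\xi)$ is the set of paths from $y$ to $x$ within $r_0/2$ of $\xi$. Let $\gamma$ be the stationary path in it. For $n\le\log^2\beta$, Lemmas \ref{lem:tube}, \ref{lem:laplace} and \ref{lem:kernel} show that the tube contributes to $\tZ_n(y,x)$ the amount
\begin{equation}\label{eq:onetube}
\bigl(1+O(n\beta^{-1/5})\bigr)\frac{(\beta/2\pi)^{d/2}}{\sqrt{\det H_{[1,n-1]}(\gamma)}}\prod_{j=0}^{n-1}a(\gamma_j,\gamma_{j+1})\,e^{-\beta\tA(\gamma_j,\gamma_{j+1})}.
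\end{equation}
Here the bound on the third derivative holds because $\sum|v_j|^3\le(\sum|v_j|^2)^{3/2}$. No smoothness of $\tA$ is needed, since $\sum\tA$ and $\cA$ differ by a function of the endpoints.

The following two estimates come from summing over tubes, and are proved in Section \ref{sec:sum}. In both, we assume that every $\Omega_i$ is $\Phi$-invariant. The radius $\epsilon$ of the sets $U_i$ is a small fixed number.

\begin{proposition}\label{prop:factor}
There exists $M>0$ such that for $M\log\beta\le n\le\log^2\beta$,
\[
[\log Z_n]_{U_i}\le Cn\beta^{-1/5}.
\]
\end{proposition}

\begin{proposition}\label{prop:trace}
For $3\le n\le\log^2\beta$,
\[
\int_{U_i}\tZ_n(x,x)\,dx=\bigl(1+O(n\beta^{-1/5})\bigr)\sum_{\xi\in\Omega_i,\ \Phi^n\xi=\xi}|\det(I-D\Phi^n(\xi))|^{-1/2}+O(e^{-c\beta}).
\]
\end{proposition}

\section{From logarithmic times to all times}\label{sec:all}

Let $K,K'$ be positive kernels, and let $(K*K')(y,x)=\int_UK(y,z)K'(z,x)\,dz$. Birkhoff's theorem (\cite{Bi}) gives
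\begin{equation}\label{eq:birkhoff}
[\log(K*K')]\le\tanh\bigl(\tfrac14[\log K']\bigr)\,[\log K],
\end{equation}
where $z$ is restricted to $U$ on the right. The same holds with $K$ and $K'$ exchanged on the right. In particular, $\beta D_\nu(n)$ is non-increasing and submultiplicative in $n$.

We also have $D_\nu(1)\le C$ for all $\nu\ge0$. Indeed, by the Feynman-Kac formula, $Z_1$ is the heat kernel of the torus with drift $b$, up to a factor $e^{O(\beta)}$. The sum $p(z)=\sum_{k\in\Z^d}e^{-\beta|z+k|^2/2}$ has positive Fourier coefficients, so $p(z)\le p(0)$. Pairing $k$ with $-k$ gives $p(z)\ge e^{-\beta|z|^2/2}p(0)$. Thus $[\log Z_1]\le C\beta$, and by \eqref{eq:birkhoff},
\begin{equation}\label{eq:largenu}
D_\nu(n)\le C\tanh^{n-1}(C\beta)\qquad\text{for all }\nu>0.
\end{equation}
This settles any range $\nu\ge\nu_0>0$. The next lemma deals with short times.

\begin{lemma}\label{lem:shorttimes}
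Let $\kappa>0$. Suppose that for all large $n$, we have $D_\nu(n)\le Ce^{-\kappa n}$ at the single value $\beta=e^{\kappa n}$. Then $D_\nu(n)\le Cn^2e^{-\kappa n}$ whenever $1\le n\le\kappa^{-1}\log\beta$. This includes $\nu=0$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:compare} at the given $\beta$ and at $e^{\kappa n}$, and use that $\beta^{-1}\log\beta$ decreases. For bounded $n$, use $D_\nu(n)\le D_\nu(1)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (iii) implies (ii).

\textbf{(ii) implies (i).} For $\xi,\xi'\in\Omega$ we have $\tA_n(\xi_0,\xi_n)=\tA_n(\xi_0',\xi_n')=0$. So by \eqref{eq:D0},
\[
\tA_n(\xi_0,\xi_n')+\tA_n(\xi_0',\xi_n)\le D_0(n).
\]
Thus $\tA_n\to0$ uniformly on $\pi\Omega\times\pi\Omega$. Now \eqref{eq:offdiag} forces $s=1$, and Lemma \ref{lem:zero} gives $\Lambda=\Omega$. Hence $\Lambda=\Omega_1$ is mixing.

\textbf{(i) implies (iii).} Here $\Lambda=\Omega=\Omega_1$. Take $N$ from Lemma \ref{lem:localize}. By \eqref{eq:share}, for $2N<n\le\log^2\beta$,
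\[
Z_n(y,x)=\bigl(1+O(e^{-c\beta})\bigr)\int_{U_1}\int_{U_1}Z_N(y,y')Z_{n-2N}(y',x')Z_N(x',x)\,dy'dx'.
\]
Let $n_\beta=\lceil2M\log\beta\rceil$. Proposition \ref{prop:factor} and \eqref{eq:birkhoff} show that for $\beta$ larger than some $\beta_0$,
\[
\beta D_\nu(n_\beta)\le\beta^{-1/6}.
\]
For $n\ge n_\beta$, submultiplicativity gives
\[
D_\nu(n)\le\beta^{-\lfloor n/n_\beta\rfloor/6}\le e^{-n/(48M)}.
\]
The times $n<n_\beta$, and the case $\nu=0$, are covered by Lemma \ref{lem:shorttimes} with $\kappa=1/(2M)$. For $\beta\le\beta_0$ we use \eqref{eq:largenu}.
\end{proof}

\section{The exponent and the pressure}\label{sec:pressure}

For $\nu>0$, let $z_1>|z_2|\ge\cdots$ be the eigenvalues of the compact positive operator $\tL_\nu$. Then
\begin{equation}\label{eq:gap}
\lambda(\nu)=\log(z_1/|z_2|).
\end{equation}
Indeed, $z_1^{-n}\tZ_n$ converges uniformly to a product of two positive functions, at every rate smaller than the right side. Conversely, Hopf's inequality (\cite{Ho}) gives $|z_2/z_1|^n\le\tanh(\frac14[\log Z_n])$.

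\begin{proof}[Proof of Theorem \ref{thm:pressure}]
Choose $k$ such that $\Phi^k$ fixes every $\Omega_i$. Let $P_i$ be the pressure of $-\frac12\log|\det D\Phi^k|_{E^u}|$ for $\Phi^k|_{\Omega_i}$. Each $\Omega_i$ carries a unique equilibrium state for this potential, and it is mixing (\cite{Bo}). So the condition in the theorem holds if and only if $\max_iP_i$ is attained by exactly one index.

The function $k\varphi(x,kt)$ solves an equation of the same class with viscosity $k\nu$. This substitution replaces $\Phi$ by a conjugate of $\Phi^k$, and multiplies the exponent by $k$. We may therefore assume $k=1$. By \eqref{eq:largenu}, we may also assume that $\beta$ is large.

Let $n=\lceil M\log\beta\rceil$ and $\eta=\beta^{-1/6}$. By \eqref{eq:offdiag} and Proposition \ref{prop:factor}, we have on $L^\infty(\T^d)$
\[
\tL_\nu^n=\sum_i\rho_i(\Pi_i+E_i)+E,\qquad\|E\|\le e^{-c\beta}.
\]
Here $\rho_i>0$, and $\Pi_i$ is a projection of rank one whose kernel is positive on $U_i\times U_i$ and zero elsewhere. The kernels satisfy $|E_i|\le\eta\Pi_i$ pointwise.

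Integrating over the diagonal shows that $\rho_i$ is comparable to the integral in Proposition \ref{prop:trace}. The ratio of $|\det(I-D\Phi^n)|$ to $|\det D\Phi^n|_{E^u}|$ tends to $1$ uniformly over the periodic points. So the estimate for sums over periodic points (\cite[Section 20.3]{KH}) gives
\[
C^{-1}e^{nP_i}\le\rho_i\le Ce^{nP_i}.
\]
In particular $\|\Pi_i\|\le\beta^{Cn}$. Put $\rho=\max\rho_i$ and
\[
\cO=\{|z|<6\eta\rho\}\cup\bigcup_i\{|z-\rho_i|<\rho_i/2\}.
\]
Let $z\notin\cO$ and $t\in[0,1]$. We have $(z-\rho_i\Pi_i)^{-1}=z^{-1}(1+\frac{\rho_i}{z-\rho_i}\Pi_i)$. For $m\ge1$, the $m$-th term of the Neumann series for $(z-\rho_i\Pi_i-t\rho_iE_i)^{-1}$ therefore has a kernel bounded pointwise by $3|z|^{-1}2^{-m}\Pi_i$. The sets $U_i$ are disjoint, so the resolvent of $\sum_i\rho_i(\Pi_i+tE_i)$ has norm at most $\beta^{Cn}$. Adding $tE$ preserves invertibility.

Thus the spectrum stays in $\cO$ along the segment from $\sum\rho_i\Pi_i$ to $\tL_\nu^n$. A component of $\cO$ that does not contain $0$ therefore contains as many eigenvalues of $\tL_\nu^n$ as numbers $\rho_i$, both counted with multiplicity.

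If one index has maximal pressure, then $\eta$ and all the other ratios $\rho_i/\rho$ are at most $Ce^{-cn}$. Hence $|z_2/z_1|^n\le Ce^{-cn}$. If two indices have maximal pressure, the components that contain the corresponding $\rho_i$ consist of at most $s$ discs and lie in $\{|z|\ge c\rho\}$. Hence $|z_2/z_1|^n\ge c$. In both cases \eqref{eq:gap} gives the result.
\end{proof}

\section{The sharp exponent for a fixed point}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
After a translation, the global minimizer is the sequence $\xi_j=0$. Then $\tA$ vanishes only at $(0,0)$. Given $0<\lambda<\chi$, choose $\mu<\chi$ and $\kappa\in(0,\frac16)$ such that $\lambda':=(1-5\kappa)\mu>\lambda$.

\textbf{Step 1: stationary paths.} Use the coordinates $(x_j,x_{j+1})$ near the fixed point. Take the norm that is the maximum of adapted norms on $E^s$ and $E^u$, chosen so that $D\Phi|_{E^s}$ and $D\Phi^{-1}|_{E^u}$ have norm less than $e^{-\mu}$. Let $\gamma,\gamma'$ be stationary paths on $[0,n]$ within $r_0$ of $0$, and set $v_j=(\gamma_j-\gamma_j',\gamma_{j+1}-\gamma_{j+1}')$.

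If $r_0$ is small, then $\|v_j\|\le e^{-\mu}\max(\|v_{j-1}\|,\|v_{j+1}\|)$. Following the larger neighbor to the end of the interval gives
\begin{equation}\label{eq:cone}
\|v_j\|\le\max\bigl(e^{-\mu j}\|v_0\|,\ e^{-\mu(n-1-j)}\|v_{n-1}\|\bigr).
\end{equation}
Suppose $\gamma_0=\gamma_0'$. By Lemma \ref{lem:tube}(2), $\|v_0\|\le\|v_k\|$ for a fixed large $k$, and $\|v_{n-1}\|\le C|\gamma_n-\gamma_n'|$. So \eqref{eq:cone} at $j=k$ yields
\begin{equation}\label{eq:mixed}
|\gamma_1-\gamma_1'|\le Ce^{-\mu n}|\gamma_n-\gamma_n'|.
\end{equation}

\textbf{Step 2: contraction in a small ball.} Put
\[
B=\{|x|\le\beta^{\kappa^2-1/2}\},\qquad\ell=\lceil\kappa\mu^{-1}\log\beta\rceil,\qquad m=\lceil(2\mu)^{-1}\log\beta\rceil.
\]
Let $y,x\in B$. Then $\tA_\ell(y,x)=o(1)$, while $\sum\tA\ge c$ on paths that leave the tube around $0$. By \eqref{eq:share}, $\tZ_\ell(y,x)$ is given by \eqref{eq:onetube}.

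We have $|\gamma_j|\le C\beta^{\kappa^2-1/2}$. So the determinant and the product of the amplitudes are independent of $y,x$, up to a factor $1+O(\ell\beta^{\kappa^2-1/2})$. The derivative of $\cA(\gamma)$ in $y$ is $\partial_1A(y,\gamma_1)$. By \eqref{eq:mixed}, it follows that $[\cA(\gamma)]_B\le Ce^{-\mu\ell}\beta^{2\kappa^2-1}$. For large $\beta$ we obtain
\begin{equation}\label{eq:core}
[\log Z_\ell]_B\le C\beta^{2\kappa^2-\kappa}+\beta^{-1/6}\le e^{-(1-3\kappa)\mu\ell}.
\end{equation}

\textbf{Step 3: the uniform bound.} First let $\log\beta/\lambda'\le n\le\log^2\beta$. Then $n\ge2m+\ell$ and $\ell\le2\kappa n$. Consider a path with excess at most $\beta^{\kappa^2-1}$. By Lemma \ref{lem:localize}, it is within $r$ of $0$ on $[N,n-N]$. By uniform convexity, it is there within $C\beta^{(\kappa^2-1)/2}$ of the stationary path with the same endpoints. By \eqref{eq:cone}, this stationary path is $O(\beta^{-1/2})$ on $[m,n-m]$. Hence $x_j\in B$ for $m\le j\le n-m$.

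Let $k=\lfloor(n-2m)/\ell\rfloor$. By \eqref{eq:share}, restricting $x_m,x_{m+\ell},\dots,x_{m+k\ell}$ to $B$ changes $Z_n$ by a relative error at most $\exp(-\frac12\beta^{\kappa^2})$. From \eqref{eq:birkhoff} and \eqref{eq:core} we get $\beta D_\nu(n)\le2e^{-(1-3\kappa)\mu k\ell}$. Since $\beta^{-1}\le Ce^{-2\mu m}$ and $2m+k\ell\ge(1-2\kappa)n$,
\[
D_\nu(n)\le Ce^{-\lambda'n}.
\]
Shorter times and $\nu=0$ follow from Lemma \ref{lem:shorttimes}, applied with exponent $\lambda'$. A longer time $n$ is a sum of integers $n_i\in[\frac13\log^2\beta,\log^2\beta]$. Then $\beta D_\nu(n)\le\prod_iC\beta e^{-\lambda'n_i}\le e^{-\lambda n}$ for large $\beta$.

\textbf{Step 4: a quadratic normalization.} We construct a normalization $A'$ with $A'(y,x)\ge c(|x|^2+|y|^2)$. For autonomous flows, smooth subsolutions with this property are constructed in \cite{CZ}.

Consider a sequence with $x_j=0$ for large $|j|$. The number of indices with $|x_j|>r_0$ is at most $C\sum_j\tA(x_j,x_{j+1})$. Replacing these points by $0$ thus multiplies $\sum\tA$ by at most a constant. Applying Lemma \ref{lem:tube}(1) to the new sequence, we find $c_1>0$ such that the original one satisfies $\sum\tA(x_j,x_{j+1})\ge2c_1\sum|x_j|^2$. Set
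\[
w(x)=\inf\sum_{j<0}\bigl(\tA(x_j,x_{j+1})-c_1|x_j|^2-c_1|x_{j+1}|^2\bigr),
\]
where the infimum is over all such sequences with $x_0=x$. Taking $x_j=0$ for $j>0$ shows that $w$ is finite. It is Lipschitz, and $A'=\tA+w(y)-w(x)$ has the required lower bound.

\textbf{Step 5: the limit of the spectrum.} By Step 4 and Lemma \ref{lem:kernel}, $\tL_\nu$ is conjugate to an operator with kernel at most $C\beta^{d/2}e^{-c\beta(|x|^2+|y|^2)}$. Its Hilbert-Schmidt norm is bounded uniformly in $\beta$. Consider the regularized determinants, given for small $z$ by
\[
{\det}_3(1-z\tL_\nu)=\exp\Bigl(-\sum_{n\ge3}\frac{z^n}n\tr\tL_\nu^n\Bigr).
\]
They are entire and bounded by $e^{C|z|^3}$, and their zeros are the inverse eigenvalues (\cite[Chapter 9]{Si05}).

Let $s_1,\dots,s_d$ be the eigenvalues of $D\Phi$ inside the unit disc, and let $\rho=|s_1\cdots s_d|^{1/2}$. The other eigenvalues are the $1/s_i$. By Proposition \ref{prop:trace} and \eqref{eq:offdiag}, for fixed $n\ge3$,
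\[
\lim_{\nu\to0}\tr\tL_\nu^n=\rho^n\prod_i(1-s_i^n)^{-1}=\sum_{k_1,\dots,k_d\ge0}\bigl(\rho s_1^{k_1}\cdots s_d^{k_d}\bigr)^n.
\]
So all Taylor coefficients of the determinants converge. By the theorems of Montel and Hurwitz, the eigenvalues of $\tL_\nu$ converge, with multiplicities, to the numbers $\rho s_1^{k_1}\cdots s_d^{k_d}$. Now \eqref{eq:gap} gives $\lambda(\nu)\to-\log\max|s_i|=\chi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:KZZ}]
We may assume $\min F=F(0)=0$. Then $A(y,x)=\frac12|x-y|^2+F(y)$ is its own normalization. If the minimum point is unique, Lemma \ref{lem:zero} with $Y=\{0\}$ shows that $\Lambda$ is one point. Its multipliers solve $s+s^{-1}=2+e$, where $e$ is an eigenvalue of $D^2F(0)$. In the non-degenerate case Theorems \ref{thm:main} and \ref{thm:sharp} therefore apply.

In general, \eqref{eq:D0} gives for every $x$
\[
D_0(n)\ge A_n(0,x)+A_n(x,0)-A_n(0,0)-A_n(x,x)\ge|x|^2/n-nF(x).
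\]
If there is a second minimum point, take it as $x$. If $D^2F(0)$ has a kernel, take $x$ in it with $|x|=cn^{-2}$ and $c$ small, and use $F(x)\le C|x|^3$. Finally, $D_\nu(n)\to D_0(n)$ by \eqref{eq:compare}.
\end{proof}

\section{Two examples}\label{sec:examples}

\subsection{The pendulum at the critical velocity}

We locate eigenvalues by means of the discriminant, as is done for non-Hermitian Anderson models in \cite{GK}.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $v(x)=|\sin\pi x|$, so that $F=v^2/2$ and $\int_0^1v=b$.

\textbf{The inviscid equation.} The Lagrangian equals $\frac12(\dot x-v(x))^2+(v-b)\dot x+b^2/2$, and the form $(v-b)dx$ is exact. By \eqref{eq:D0}, it suffices to join any $y$ to any $x$ in time $n\ge6$ with $\int(\dot x-v)^2\le Ce^{-\pi n/3}$.

The non-constant solutions of $\dot x=v(x)$ satisfy $v(x(t))=1/\cosh\pi(t-t_0)$. So at one of the times $0$ and $n/3$, the solution that starts at $y$ is within $Ce^{-\pi n/6}$ of $0$. Follow it until that time, move linearly to $0$ in unit time, and wait there. Reach $x$ by the same construction in reversed time.

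\textbf{The discriminant.} Substitute $u=e^{\beta bx}f$. We see that $e^{-E-\beta b^2/2}$ is an eigenvalue of $\cL_\nu$ whenever
\begin{equation}\label{eq:hill}
-\nu f''+\frac{v^2}{4\nu}f=Ef
\end{equation}
has a non-zero solution with $f(x+1)=e^{-\beta b}f(x)$. This means $\cH(E)=2\cosh\beta b$, where $\cH$ is the trace of the monodromy matrix. The leading eigenvalue corresponds to a real $E_0$ and a positive solution $f_0$.

The function $\cH$ is entire of order $1/2$. Its zeros $e_1<e_2<\cdots$ are simple, and they are the eigenvalues of \eqref{eq:hill} under the self-adjoint condition $f(x+1)=if(x)$ (see \cite{Ea}). We claim that for small $\nu$,
\begin{equation}\label{eq:bounds}
e_1\ge1,\qquad e_k\le5k\ \text{ for }k\le\frac1{4\nu},\qquad-\frac\pi2\le E_0\le\frac12.
\end{equation}

Let $f$ be the normalized eigenfunction for $e_1$, and let $g=|f|^2$. Since $v\ge\frac12|\sin2\pi x|$,
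\[
e_1\ge\int v|f||f'|\ge-\frac14\int g'\sin2\pi x=\frac\pi2\Bigl(1-2\int v^2g\Bigr)\ge\frac\pi2(1-8\nu e_1).
\]
This gives the first bound. The min-max principle, with the first $k$ Dirichlet modes of the interval $|x|\le\sqrt{k\nu}$, gives $e_k\le\pi^2k/2$. This is the second bound.

For the third, let $p=-2\nu f_0'/f_0$. This function is periodic with mean $b$, and
\begin{equation}\label{eq:riccati}
4\nu E_0=2\nu p'+v^2-p^2.
\end{equation}
If $E_0<-\pi/2$, then $p'<-\pi$ at each zero of $p-v$. As $v$ is $\pi$-Lipschitz, $p-v$ then decreases strictly through each of its zeros. This is impossible for a periodic function with mean zero.

Next put $V=\sqrt{v^2+\nu}$ and $w=p-V$. Divide \eqref{eq:riccati} by $V$ and integrate. Using $\int w=\int(v-V)$ and $V-v\le\nu/V$, we get
\[
4\nu E_0\int\frac1V=\int\Bigl(\frac{(V-v)^2}V-\frac{w^2}V+2\nu\frac{wV'}{V^2}\Bigr)\le\nu^2\int\frac{1+V'^2}{V^3}\le C\nu.
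\]
Since $\int1/V\to\infty$ as $\nu\to0$, this completes the proof of \eqref{eq:bounds}.

\textbf{A second eigenvalue.} Let $g_k=e_k-E_0\ge\frac12$ and $S=\sum1/g_k$. Then $S\ge c|\log\nu|$ by \eqref{eq:bounds}. For $|z|\le\frac14$, Hadamard's factorization theorem gives
\[
\frac{\cH(E_0+z)}{\cH(E_0)}=e^{G(z)},\qquad G(z)=\sum_k\log\Bigl(1-\frac z{g_k}\Bigr),\qquad|G(z)+Sz|\le2S|z|^2.
\]
On the disc $|Sz-2\pi i|\le1$, the last bound is at most $128/S<1$. By Rouch\'e's theorem, this disc contains a point $z$ with $G(z)=-2\pi i$. Then $\cH(E_0+z)=\cH(E_0)$ and $|\operatorname{Re}z|\le128/S^2$. Also $e^{-z}\ne1$, since $0<|z|<1$. So $e^{-z}$ times the leading eigenvalue is another eigenvalue of $\cL_\nu$. Formula \eqref{eq:gap} holds for $\cL_\nu$ without any assumption on $\Lambda$, and gives $\lambda(\nu)\le128/S^2$.
\end{proof}

\subsection{A horseshoe of global minimizers}

\begin{proposition}\label{prop:horseshoe}
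For $d=2$ and $b=0$, there is a smooth kicked forcing such that Assumption \ref{as:hyp} holds and $\Phi|_\Lambda$ is conjugate to the full shift on two symbols.
\end{proposition}

\begin{proof}
For large $R$, the H\'enon map $(x,y)\mapsto(R-x^2-y,x)$ has a locally maximal hyperbolic set conjugate to this shift (\cite{DN}). The map is the shear $(x,y+x^2-R)$ followed by a rotation.

Let $k$ be an increasing diffeomorphism of $\R$. Conjugating $(x,y+x)$ by $(k(x),y)$ gives $(x,y+k(x))$. On a bounded interval we can take $k(x)=x^2-R+Cx$. Also, the positive definite symmetric matrices generate all matrices of positive determinant. So on any compact set, the H\'enon map is a composition of positive definite linear maps and of maps $(k(x),y)$. Each of these is in turn a composition of many maps $\mathrm{id}+\nabla g$, with $g$ as small as we like in $C^2$ on a fixed compact set.

Rescale into a disc of $\T^2$ and cut off. We obtain $q$ and smooth periodic functions $g_0,\dots,g_{q-1}$ with the following properties, where $\tau=1/q$. Each function $\frac12|y|^2+\tau g_j(y)$ is uniformly convex, and the composition $f$ of the maps $f_j=\mathrm{id}+\tau\nabla g_j$ has a horseshoe $Y$ as above.

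With indices modulo $q$, let $\psi_{j+1}(x)=\min_y\{g_j(y)+|x-y|^2/(2\tau)\}$. This function is smooth, and the minimum is attained only at $y=f_j^{-1}(x)$. Put $F_j=g_j-\psi_j$. Then add to $F_0$ a smooth $G\ge0$ that vanishes exactly on $Y$, and to infinite order there. The function $A'=A+\psi_0(y)-\psi_0(x)$ is non-negative, and vanishes exactly when $y\in Y$ and $x=f(y)$. Since $f|_Y$ is mixing, $A'_n\to0$ uniformly on $Y\times Y$. By Lemma \ref{lem:zero}, $\Lambda=\{(x,\nabla\psi_0(x)):x\in Y\}$.

Without $G$, the Lagrangian graph of $\nabla\psi_0$ is invariant and carries the map $f$. Along $\Lambda$, the function $G$ does not affect $D\Phi$. So $D\Phi$ is block triangular with the hyperbolic diagonal blocks $Df$ and $Df^{-T}$, and $\Lambda$ is hyperbolic. An orbit that stays near $\Lambda$ projects to a pseudo-orbit of $f$ near $Y$. It is therefore shadowed by an orbit in $\Lambda$, and the two coincide by hyperbolicity.
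\end{proof}

\section{Summation over tubes for the partition function}\label{sec:sum}

We now prove Propositions \ref{prop:factor} and \ref{prop:trace}. Fix $i$. We use the following facts from \cite{Bo} and \cite[Section 18.7]{KH}.

The mixing set $\Omega_i$ has a Markov partition whose rectangles project under $\pi$ to sets of diameter at most $r$. The partition codes $\Omega_i$ by a mixing subshift of finite type $(\Sigma,\sigma)$. Call a point \emph{generic} if both of its limit sets are all of $\Omega_i$. Generic points are dense. The stable and unstable boundaries of the partition are closed and nowhere dense, and they are forward and backward invariant, respectively. So generic orbits avoid them, and have unique codes.

A H\"older function $\phi$ on $\Sigma$ differs by a coboundary $u\circ\sigma-u$, with $u$ H\"older, from a H\"older function of the coordinates $j\ge0$ alone. For such a one-sided $\phi$, let $\cR f(\omega)=\sum_{\sigma\omega'=\omega}e^{\phi(\omega')}f(\omega')$ on the one-sided shift. The Ruelle-Perron-Frobenius theorem gives $\rho>0$, a positive H\"older function $h$ and a fully supported measure $\mathfrak m$ such that $\rho^{-m}\cR^mf\to\mathfrak m(f)h$ exponentially fast in the H\"older norm. If $E$ is a cylinder of length $l$, then by bounded distortion $f=\cR^l\bOne_E$ has H\"older norm at most $C\mathfrak m(f)$. So, uniformly in $l$ and $E$,
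\begin{equation}\label{eq:RPF}
\cR^{l+m}\bOne_E=\rho^{l+m}\,\mathfrak m(E)\,h\,\bigl(1+O(\theta^m)\bigr).
\end{equation}
Here and below we increase $\theta<1$ when necessary.

\begin{lemma}\label{lem:code}
Let $p$ be generic, with code $\omega^p$. For all large $k$ the following holds. If $\xi\in\Omega_i$ is generic and $|\xi_j-p_j|\le r$ for $j\le0$, then the code $\omega$ of $\xi$ satisfies $\omega_j=\omega_j^p$ for $j\le-k$. The same is true with time reversed.
\end{lemma}

\begin{proof}
It suffices to find one $k$. By Lemma \ref{lem:tube}(2), $|\xi_j-p_j|\le C\theta^{|j|}$ for $j\le0$, uniformly in $\xi$. Choose $k$ large, with $\Phi^{-k}p$ close to a fixed interior point of a rectangle. Then $\omega_{-k}=\omega^p_{-k}$ for all such $\xi$. So the sequence that follows $\omega^p$ up to time $-k$, and $\omega$ afterwards, is admissible. It codes a point within $2r$ of $\xi$, and hence $\xi$ itself. By uniqueness of the code, it equals $\omega$.
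\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:factor}]
\textbf{Step 1: decomposition into tubes.} Take $\delta$ from Proposition \ref{prop:normal}(2) with $r'=r$. Let $\epsilon\le r/2$ be small compared with $\delta$. Choose a finite set of generic points, and assign to each $y\in U_i$ one of them, $p(y)$, with $|p(y)_0-y|\le2\epsilon$. Fix a $k$ for which Lemma \ref{lem:code} holds at all these points, in both directions of time.

Let $y,x\in U_i$, $p=p(y)$ and $p'=p(x)$. Let $\cW$ be the finite set of $\omega\in\Sigma$ with the following two properties:
\begin{itemize}
\item $\omega_{-j}=\omega^p_{-j}$ and $\omega_{n+j}=\omega_j^{p'}$ for $j\ge k$;
\item for $0\le j<k$, the projections of the rectangles $\omega_{-j}$ and $\omega_{n+j}$ meet the closed $r$-balls around $p_{-j}$ and $p_j'$, respectively.
\end{itemize}
The point $\xi$ coded by $\omega\in\cW$ is generic. It satisfies $|\xi_{-j}-p_{-j}|\le2r$ and $|\xi_{n+j}-p'_j|\le2r$ for $j\ge0$. In particular, the tube $T(\xi)$ of paths from $y$ to $x$ is defined.

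These tubes are disjoint. Indeed, if two of them meet, their centers are within $r_0$ of each other at all times. So the centers coincide, and so do their codes.

The tubes contain every path with excess at most $\delta/2$. To see this, note that by mixing, $\tA_n(y,x)\le C\epsilon$ for large $n$. Continue $x_1,\dots,x_{n-1}$ by $p_j$ at the times $j\le0$, and by $p_j'$ at the times $n+j\ge n$. Along the resulting sequence, $\sum\tA\le\delta/2+C\epsilon\le\delta$. So it is within $r$ of some $\xi\in\Omega$. By Lemma \ref{lem:tube}(2), $\xi$ is asymptotic to the orbit of $p$ in the past and to that of $p'$ in the future. Thus $\xi$ is a generic point of $\Omega_i$, and its code belongs to $\cW$ by Lemma \ref{lem:code}.

By \eqref{eq:share}, $\tZ_n(y,x)$ is therefore the sum of the quantities \eqref{eq:onetube} over $\omega\in\cW$, up to a factor $1+O(e^{-c\beta})$.

\textbf{Step 2: the determinant.} Let $\gamma=\gamma(y,\omega,x)$ be the stationary path in the tube. Define $\phi_0(\gamma)=\log a(\gamma_0,\gamma_1)$, and for $j\ge1$ and $\xi\in\Omega_i$,
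\begin{align*}
\phi_j(\gamma)&=\log a(\gamma_j,\gamma_{j+1})+\tfrac12\log\det\bigl(H_{[1,j]}(\gamma)^{-1}\bigr)_{jj},\\
\phi(\xi)&=\log a(\xi_0,\xi_1)+\tfrac12\log\det\bigl(H_{(-\infty,0]}(\xi)^{-1}\bigr)_{00}.
\end{align*}
By Schur's formula, $\det(H_{[1,j]}^{-1})_{jj}=\det H_{[1,j-1]}/\det H_{[1,j]}$. Hence
\begin{equation}\label{eq:sum}
\tZ_n(y,x)=\bigl(1+O(n\beta^{-1/5})\bigr)\Bigl(\frac\beta{2\pi}\Bigr)^{d/2}\sum_{\omega\in\cW}\exp\sum_{j=0}^{n-1}g_j,
\end{equation}
where $g_j=\phi_j(\gamma)-\beta\tA(\gamma_j,\gamma_{j+1})$.

The function $\phi_j$ depends only on $\gamma_0,\dots,\gamma_{j+1}$. By Lemma \ref{lem:tube}(1), it is Lipschitz in the supremum norm, uniformly in $j$. By the same lemma and the resolvent identity, replacing $[1,j]$ with $(j-L,j]$ in its definition changes it by $O(\theta^L)$. Both statements also apply to $\phi$. Together with Lemma \ref{lem:tube}(2), they show that $\phi$ is H\"older on $\Sigma$. Note that $\phi$ does not depend on $\beta$.

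\textbf{Step 3: separating the two ends.} Let $L=\lfloor n/8\rfloor$, and choose $M$ so large that $\theta^L\le\beta^{-2}$. We use Lemma \ref{lem:tube}(2) in three ranges of $j$.

First, $|\gamma_j-\xi_j|\le C\theta^L$ on $[L,n-L]$. The function $\tA$ is Lipschitz and vanishes along $\xi$. So
\[
g_j=\phi(\sigma^j\omega)+O(\beta^{-1})\qquad\text{for }2L\le j<n-2L.
\]

Second, consider two triples $(y,\omega,x)$ and $(y,\omega',x')$ whose codes agree on $[0,3L]$. On this interval both stationary paths are within $r_0$ of $\xi$, and they start at the same point. So they differ by $O(\theta^L)$ on $[0,2L]$. Thus, up to $O(n\beta^{-1})$, the sum $\sum_{j<2L}g_j$ depends only on $y$ and on the word $v=(\omega_{-k},\dots,\omega_{3L})$.

Third, suppose that two triples have the same $x$, and that their codes agree on $[n-4L,n]$. Then their stationary paths differ by $O(\theta^L)$ on $[n-3L,n]$. By the truncation property from Step 2, the sum $\sum_{j\ge n-2L}g_j$ depends, up to $O(n\beta^{-1})$, only on $x$ and on the word $v'=(\omega_{n-4L},\dots,\omega_{n+k})$.

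Each condition that defines $\cW$ involves only one of the two ends. So, up to a factor $1+O(n\beta^{-1})$, the sum in \eqref{eq:sum} equals
\begin{equation}\label{eq:words}
\sum_{v,v'}f_y(v)\,f_x'(v')\sum_\omega\exp\sum_{j=2L}^{n-2L-1}\phi(\sigma^j\omega),
\end{equation}
with some $f_y,f_x'\ge0$. The inner sum runs over all admissible words that connect $v$ to $v'$. The two tails of $\omega$ are prescribed by $y$ and by $x$.

\textbf{Step 4: factorization.} Make $\phi$ one-sided. Up to $O(\theta^L)$, the two boundary terms of the coboundary depend only on $v$ and on $v'$, respectively. We absorb them into $f_y$ and $f'_x$. The terms with $j\ge n-4L$ now depend only on $v'$ and $x$, and we absorb them into $f'_x$ as well.

What remains of the inner sum is $(\cR^{n-6L}\bOne_E)(\sigma^{n-4L}\omega)$, where $E$ is the cylinder of the word $(v_{2L},\dots,v_{3L})$. The one-sided sequence $\sigma^{n-4L}\omega$ is determined by $v'$ and $x$. Since $n-6L-(L+1)\ge L-1$, formula \eqref{eq:RPF} evaluates this expression as
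\[
\rho^{n-6L}\,\mathfrak m(E)\,h(\sigma^{n-4L}\omega)\bigl(1+O(\theta^L)\bigr).
\]
So the double sum in \eqref{eq:words} splits. Up to a factor $1+O(n\beta^{-1/5})$, the kernel $\tZ_n(y,x)$ is a function of $y$ times a function of $x$ on $U_i\times U_i$. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trace}]
The left side is an integral over the $n$-periodic sequences with $x_0\in U_i$. Take $\delta$ from Proposition \ref{prop:normal}(2) with $r'=\epsilon/2$. The sequences with $\tA>\delta$ at some step contribute at most $\beta^{Cn}e^{-\beta\delta}$. Every other sequence is within $r'$ of an $n$-periodic $\xi\in\Omega_i$. The $r'$-neighborhoods of these $\xi$ are disjoint, and lie in the domain of integration.

In such a neighborhood the periodic action $\sum\tA$ is $C^3$, because the coboundary cancels. It has a critical point at $\xi$, where it vanishes. Its Hessian $H^{\mathrm{per}}$ is at least $C_0^{-1}$. Indeed, apply Lemma \ref{lem:tube}(1) to a periodic vector truncated after many periods, and divide by the number of periods. By Lemmas \ref{lem:laplace} and \ref{lem:kernel}, the neighborhood contributes
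\[
\bigl(1+O(n\beta^{-1/5})\bigr)\Bigl(\frac{\prod_{j<n}|\det\partial_{12}A(\xi_j,\xi_{j+1})|}{\det H^{\mathrm{per}}(\xi)}\Bigr)^{1/2}.
\]
Hill's formula (\cite{BT}) states that this fraction equals $|\det(I-D\Phi^n(\xi))|^{-1}$.
\end{proof}

\end{document}
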